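# Coding the Universe without Fine Structure or Covering

Claude

*Autonomous unpublished manuscript*

Jensen's Coding Theorem (Beller-Jensen-Welch [82]) states that the universe has a class-generic extension of the form $L[R]$, $R$ a real. The simplest proof of the full theorem known to us is that of Friedman [94] (see also Friedman [00]), which relies on fine-structural forms of $\square$ and $\diamondsuit$. The proofs in Shelah-Stanley [95] and Friedman [97] avoid direct use of fine structure, but they assume that $0^\#$ does not exist and quote the Covering Theorem. In this article we prove the full theorem with no fine structure, covering, $\square$ or $\diamondsuit$. The argument uses only Skolem hulls and their transitive collapses.

As in Jensen's proof, we add an object $G_\gamma$ of size $\gamma^+$ for each infinite cardinal $\gamma$. Each $G_\gamma$ codes $G_{\gamma^+}$, and for limit $\gamma$ the sequence $\langle G_\beta\mid\beta<\gamma\rangle$ codes $G_\gamma$. The difficulty arises at limit stages of a descending sequence of conditions. Jensen's idea is to make the union of the $\gamma$-th coordinates determine the collapse $K$ of a hull over which the sequence is definable. But the decoding must also know how far to look for $K$. Earlier proofs arrange this by making the sequence generic over much of $K$, which requires a simultaneous induction on distributivity for fragments of the forcing. We use instead a uniqueness lemma, Lemma 1.1, which does not mention forcing and allows us to write $K$ itself as the next term of $G_\gamma$. Extendibility then takes one step, and a single construction gives the preservation of ZFC and of cofinalities.

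Several ingredients are borrowed. Our restraints are a form of the almost disjoint coding of Jensen-Solovay [70]. Coding by collapsed copies and the nonstationary restraint requirement appear in Friedman [94]. Our limit coding is a version of the "coding delays" of Friedman [97], and Lemmas 2.1 and 2.2 and the diagonal form of the construction in Section Three adapt arguments from that paper. The new ingredient is the notion of a *seal*. The proof of its uniqueness resembles the comparison of sound mice, but involves no iteration.

**Theorem** (Jensen). *Some class forcing has the property that each of its generic extensions of $V$ satisfies $ZFC+V=L[R]$ for some $R\subseteq\omega$. If $V\models GCH$, this forcing preserves cofinalities, and hence cardinals.*

We quote three standard facts. $ZF^-$ denotes ZF without Power Set and with Collection.

**(F1)** A class forcing that preserves ZFC and adds no sets adds a global well-ordering, with ZFC holding relative to it. A further ZFC-preserving class forcing makes GCH true and retains a global well-ordering. (Folklore; see Friedman [97], Lemma 2.)

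**(F2)** A class forcing is *pretame* if for each condition $p$ and each definable, set-indexed sequence of dense classes $D_i$ there are $q\le p$ and a sequence of sets $d_i\subseteq D_i$, each predense below $q$. A pretame forcing satisfies the forcing theorem, and its extensions satisfy $ZF^-$ relative to the generic and the ground model classes. (M. Stanley; see Friedman [00], Chapter 2, and Holy-Krapf-Schlicht [18].)

**(F3)** Suppose $V=L[b]$, where $b\subseteq\omega_1$ and each $\xi<\omega_1$ is countable in $L[b\cap\xi]$. Then some CCC forcing makes $V=L[R]$ true for a real $R$. (Jensen-Solovay [70]; see Friedman [97], Lemma 3.)

Card denotes the class of infinite cardinals, and limit cardinals are understood to be uncountable. By (F1) we assume GCH and fix a bijection $E:ORD\to V$ such that $\langle V,\in,E\rangle\models ZFC$ and $E[\gamma]=H_\gamma$ for all $\gamma\in\mathrm{Card}$. If GCH held at the outset then no sets have been added. Definability over $V$ and elementarity in $V$ refer to $\langle V,\in,E\rangle$.

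## Section One. The Successor and Limit Codings

This section uses only $ZF^-$ and does not refer to $E$.

A *model* is a pair $N=(e^N,x^N)$, where $e^N$ is a bijection from an ordinal $o(N)$ onto a transitive set $|N|$ with $|N|\cap ORD=o(N)$, and $x^N\in|N|$. We call $o(N)$ the *height* of $N$. We regard $N$ as the structure $\langle |N|,\in,e^N,x^N\rangle$ and write $y\in N$ for $y\in|N|$. We say that $N$ is the *union* of models $N_i$ if $e^N=\bigcup_i e^{N_i}$ and $x^N=\emptyset$.

For an infinite ordinal $\eta$, let $\mathrm{Hull}_\eta(N)$ be the set of elements definable in $N$ from ordinals less than $\eta$. This is an elementary substructure, as $e^N$ provides Skolem functions. Its transitive collapse is a model, denoted $N|\eta$. We call $N$ an *$\eta$-model* if $\eta\le o(N)$ and $\mathrm{Hull}_\eta(N)=|N|$. The following facts are immediate.

(a) If $\eta\le\gamma$ then $(N|\gamma)|\eta=N|\eta$.

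(b) If $S\in \mathrm{Hull}_\eta(N)$ is a model then $\mathrm{Hull}_\eta(S)\subseteq \mathrm{Hull}_\eta(N)$.

(c) A $\gamma$-model $N$ is recoverable, in an absolute way, from its theory with parameters less than $\gamma$. So for limit $\gamma$ it is recoverable from $\langle N|\eta\mid\eta\in I\rangle$ whenever $I$ is unbounded in $\gamma$.

We now define strings, codings, systems and seals by a simultaneous recursion on height.

**Strings.** Let $\gamma$ be a limit ordinal. A *$\gamma$-string* is a nonempty sequence $s$ of $\gamma$-models, called its *terms*, such that:

1. $o(s(0))=\gamma$.
2. Each successor term $N=s(\xi+1)$ has a least cardinal greater than $\gamma$, denoted $\gamma^{+N}$, and $o(s(\xi))<\gamma^{+N}$.
3. Each limit term $s(\xi)$ seals $s\restriction\xi$.

The *links* of $s$ are the pair $(\emptyset,s(0))$ and the pairs $(s(\xi),s(\xi+1))$. We put $\emptyset|\eta=\emptyset$. In the next two definitions $T$ is a $\gamma$-model, and $S$ is a $\gamma$-model or $\emptyset$.

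**Successor Coding.** A successor term $N$ of a $\beta$-string *predicts* $(S,T)$ if $x^N$ is a function and
$$x^N(\eta,S|\eta)=T|\eta,\qquad\text{where }\eta=\beta^{+N}.$$
Let $t$ be a $\beta$-string of limit length, the heights of whose terms have supremum $\gamma$. Then $t$ *codes* $(S,T)$ if all sufficiently late successor terms of $t$ predict $(S,T)$.

**Limit Coding.** Let $t=\langle t_\beta\mid\beta\in C\rangle$, where $C$ is unbounded in $\gamma$ and $t_\beta$ is a $\beta$-string. Then $t$ *codes* $(\emptyset,T)$ if $T$ is the union of the $t_\beta(0)$. For $S\ne\emptyset$, $t$ *codes* $(S,T)$ if for all sufficiently large $\beta\in C$,
$$T|\beta\text{ is the first term of }t_\beta\text{ of height greater than }o(S|\beta).$$
Note that limit coding persists when the $t_\beta$ are end-extended.

In either case $t$ *codes* a $\gamma$-string if it codes each of its links. In the successor case the ordinals $\beta^{+N}$ are unbounded in $\gamma$, by clause 2. So in both cases (c) gives:

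$(*)$ Given $t$ and $S$, there is at most one $T$ such that $t$ codes $(S,T)$. This $T$ belongs to every inner model containing $t$ and $S$.

**Systems.** Let $C$ be a nonempty set or class of limit ordinals which has no largest element and is closed below its supremum. For $\beta\in C$ let $\beta'$ be the next element of $C$. A *system* on $C$ is a sequence $g=\langle g_\beta\mid\beta\in C\rangle$ such that:

1. $g_\beta$ is a $\beta$-string of limit length, and the heights of its terms have supremum $\beta'$.
2. $g_\beta$ codes $g_{\beta'}$.
3. If $\beta\in C$ is a limit point of $C$ then $g\restriction\beta$ codes $g_\beta$.

**Seals.** A $\gamma$-model $N$ *seals* $s$ if there is a system $g$ on a set $C$, with $\min C=\gamma$ and $g_\gamma=s$, such that:

(S1) $N$ is the union of the $g_\beta(0)$, $\beta\in C$.

(S2) Every term of every $g_\beta$ belongs to $N$.

(S3) For $\beta\in C$, no $\beta$-model of height $\ge\beta'$ belongs to $N$.

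By (S1), $o(N)=\sup C$, so all terms of $g$ have height less than $o(N)$. Thus the recursion is legitimate, and heights strictly increase along any string. Also, $N$ seals every $g_\beta$, as witnessed by $g\restriction(C-\beta)$.

The relation "$N$ seals $s$" is $\Sigma_1$. Indeed, it holds iff there is a set of pairs $(N^*,g^*)$, including one for $N$ and $s$, such that each pair satisfies all the clauses above other than the sealing of limit terms, and each required sealing of a limit term is represented by another pair in the set. All those other clauses are $\Delta_1$. So "$s$ is a $\gamma$-string" is also $\Sigma_1$. We shall use this together with the following consequence of upward absoluteness.

**Transfer.** If $X\prec_{\Sigma_1}V$ and $\pi$ is the transitive collapse map of $X$, then any $\Sigma_1$ property of elements of $X$ holds, in $V$, of their images under $\pi$.

**Lemma 1.1** (Uniqueness). *A string has at most one seal.*

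*Proof.* Suppose that $N_0,N_1$ seal the same $\gamma$-string, with witnesses $g^0,g^1$ on $C_0,C_1$. We use induction on the natural sum of $o(N_0)$ and $o(N_1)$. The ordinal $\gamma'$ is the same in both systems, and each $N_i$ is a $\gamma$-model of height greater than $\gamma'$. So by (S3), neither of $N_0,N_1$ belongs to the other.

By (S1) it suffices to show that $g^0=g^1$. If not, let $\beta\in C_0\cup C_1$ be least such that $g^0_\beta,g^1_\beta$ are not both defined and equal. Then $\beta>\gamma$ and $g^0\restriction\beta=g^1\restriction\beta$.

Suppose first that $\beta$ lies in only one of the two sets, say $C_1$. Each string of a system determines the next index, so $\beta$ is a limit point of $C_1$, and hence of $C_0$. As $\beta\notin C_0$, we have $\beta=\sup C_0$. Then $N_0$ and $g^1_\beta(0)$ are both the union of the first terms of $g^0$. So $N_0\in N_1$ by (S2), a contradiction.

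Thus $\beta\in C_0\cap C_1$. The strings $g^0_\beta,g^1_\beta$ agree wherever both are defined. This follows by induction on the position, using $(*)$ at $0$ and at successors, and the main induction hypothesis at limits. So one is a proper initial segment of the other, say $g^0_\beta=g^1_\beta\restriction\xi$, where $\xi$ is a limit ordinal. Now $g^0_\beta$ is sealed by $N_0$ and also by $g^1_\beta(\xi)$, whose height is less than $o(N_1)$. By induction $N_0=g^1_\beta(\xi)$. Again $N_0\in N_1$, a contradiction. $\dashv$

In the situation of the limit coding, say that $t$ *exactly codes* $s$ if $t$ codes $s$, $s$ has a last term $S$, and for sufficiently large $\beta\in C$ all terms of $t_\beta$ have height at most $o(S|\beta)$.

**Corollary 1.2.** *A sequence $t$ exactly codes at most one string.*

*Proof.* By $(*)$ and Lemma 1.1, two strings coded by $t$ agree wherever both are defined. If $t$ exactly codes a string with last term $S$, then it codes no pair $(S,T)$, and hence no longer string. $\dashv$

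**Lemma 1.3** (Decoding). *Let $W$ be an inner model of $ZF^-$.*

(a) *If $N$ seals $s$ and $s\in W$, then $N\in W$ and $N$ seals $s$ in $W$.*

(b) *If $g$ is a system on a proper class, its first string belongs to $W$, and no $g_\beta$ has a seal, then $g$ is definable in $W$.*

*Proof.* We prove (a) by induction on $\mu=o(N)$, letting $g$ witness that $N$ seals $s$. The same argument with $\mu=ORD$ then gives (b). In both cases no $g_\beta$ has a seal of height less than $\mu$. In case (a) this is because $N$ is its only seal.

Perform the following recursion in $W$, starting from the first string of $g$. Let $\beta$ be the supremum of the heights of all terms obtained so far, and stop if $\beta=\mu$. Otherwise build a $\beta$-string term by term. At position $0$ and at successor positions, take the term determined as in $(*)$ by the strings already obtained. At a limit position, take the seal of the part already built if it has one of height less than $\mu$, and otherwise end the string.

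This recursion reproduces $g$. At nonlimit positions this follows from $(*)$. A limit term of $g_\beta$ has height less than $\mu$, so by induction it belongs to $W$ and is a seal there. Any seal in the sense of $W$ is a true seal, since sealing is $\Sigma_1$. So no other seal is found at that position, and none of height less than $\mu$ is found for $g_\beta$ itself.

In case (a) we conclude that $g\in W$, and hence $N\in W$. The limit terms of $g$ are seals in $W$ and the remaining clauses are absolute, so $N$ seals $s$ in $W$. $\dashv$

## Section Two. The Forcing $\mathcal P$

For $\gamma\in\mathrm{Card}$ let $O_\gamma$ be the $\gamma$-model $(E\restriction\gamma,\emptyset)$, whose universe is $H_\gamma$.

A *condition* is a function $p$ on $\mathrm{Card}\cap[\omega,\alpha(p)]$, where $\alpha(p)\in\mathrm{Card}$, with values $p(\gamma)=(p_\gamma,\bar p_\gamma)$ meeting four requirements.

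**Requirement A.** $p_\gamma$ is a $\gamma$-string which begins with $O_\gamma$ and has a last term. (So $p_\gamma\in H_{\gamma^+}$.)

**Requirement B.** The *restraint* $\bar p_\gamma$ is a set of at most $\gamma$ links of $p_{\gamma^+}$. It is empty if $\gamma=\alpha(p)$.

**Requirement C.** If $\gamma\le\alpha(p)$ is a limit cardinal then $\langle p_\beta\mid\beta\in\mathrm{Card}\cap\gamma\rangle$ exactly codes $p_\gamma$.

**Requirement D.** For each inaccessible $\kappa$, the set $\{\gamma<\kappa\mid\bar p_\gamma\ne\emptyset\}$ is nonstationary in $\kappa$.

We put $q\le p$ if $\alpha(q)\ge\alpha(p)$ and, for each $\gamma\in\mathrm{Dom}(p)$, $q_\gamma$ end-extends $p_\gamma$, $\bar q_\gamma\supseteq\bar p_\gamma$, and each successor term of $q_\gamma$ beyond $p_\gamma$ predicts each link in $\bar p_\gamma$. This defines $\mathcal P$.

Any $p$ can be *padded* to a condition with larger $\alpha(p)$, by using $(\langle O_\gamma\rangle,\emptyset)$ at each new $\gamma$. Requirement C holds at new limit cardinals because $o(O_\beta)=\beta\le o(O_\gamma|\beta)$.

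**Lemma 2.1** (Reflection). *Suppose $p\in X\prec_{\Sigma_2}V$, $\gamma\in\mathrm{Dom}(p)$ and $\gamma\subseteq X$. Let $\pi$ be the collapse map of $X$, and let $\gamma^*$ be the least ordinal in $X-\gamma$, so that $\pi(\gamma^*)=\gamma$. Then $\gamma^*\in\mathrm{Dom}(p)$ and $\pi(p_{\gamma^*})=p_\gamma$. If $\gamma\notin X$ then $\bar p_\gamma=\emptyset$.*

*Proof.* If $\gamma\in X$ then $\pi$ fixes every element of $X\cap H_{\gamma^+}$, including $p_\gamma$. So suppose $\gamma\notin X$. Then $\omega<\gamma<\gamma^*\le\alpha(p)$ and $X\cap\gamma^*=\gamma$.

The ordinal $\gamma^*$ is regular. Otherwise $X$ would contain a cofinal map into $\gamma^*$ with domain less than $\gamma$, and $X\cap\gamma^*$ would be cofinal in $\gamma^*$. As $X$ is closed under cardinal successor and predecessor, both $\gamma$ and $\gamma^*$ are limit cardinals. So $\gamma^*$ is inaccessible. By Requirement D, $X$ contains a CUB subset of $\gamma^*$ on which $p$ has no restraint. This set has $\gamma$ as a limit point, so $\bar p_\gamma=\emptyset$.

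Since $H_\gamma=E[\gamma]\subseteq X$, the map $\pi$ sends $\langle p_\beta\mid\beta<\gamma^*\rangle$ to $\langle p_\beta\mid\beta<\gamma\rangle$. By Transfer, the latter sequence exactly codes the $\gamma$-string $\pi(p_{\gamma^*})$. It also exactly codes $p_\gamma$. Now apply Corollary 1.2. $\dashv$

We extend a condition at many coordinates at once by appending collapsed hulls of a single model. Suppose $p,z\in H_\theta\prec_{\Sigma_2}V$. Let $\mathcal A(\theta,p,z)$ be the model $(E\restriction\theta,x)$, where $x$ is the function given by
$$x(0)=(p,z),\qquad x(\gamma,S)=T\quad\text{for each }\gamma\in\mathrm{Dom}(p)\text{ and each link }(S,T)\text{ of }p_\gamma.$$
For $\mathcal A=\mathcal A(\theta,p,z)$ and an ordinal $j$, the *extension of $p$ by $\mathcal A$ above $j$* is obtained from $p$ by making the following changes at each $\gamma\in\mathrm{Dom}(p)$ greater than $j$.

1. Append $\mathcal A|\gamma$ to $p_\gamma$.
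2. If $\gamma\in\mathrm{Hull}_\gamma(\mathcal A)$ and $\gamma<\alpha(p)$, add to $\bar p_\gamma$ all links of $p_{\gamma^+}$ that lie in $\mathrm{Hull}_\gamma(\mathcal A)$.

When $\gamma\in\mathrm{Hull}_\gamma(\mathcal A)$, the set $\mathrm{Hull}_\gamma(\mathcal A)\cap\gamma^+$ is an ordinal, and it is less than the height of the new term.

**Lemma 2.2** (Extendibility). *The extension $q$ of $p$ by $\mathcal A$ above $j$ is a condition, and $q\le p$.*

*Proof.* Fix $\gamma>j$ in $\mathrm{Dom}(p)$. Let $X=\mathrm{Hull}_\gamma(\mathcal A)$ and $N=\mathcal A|\gamma$. Let $\pi,\gamma^*$ be as in Lemma 2.1, and let $U$ be the last term of $p_\gamma$. Since $p_\gamma=\pi(p_{\gamma^*})$, we have $U\in N$ and
$$o(U)<\pi((\gamma^*)^+)=\gamma^{+N}.$$
This gives Requirement A. Requirement B is clear.

Suppose $\gamma$ is a limit cardinal. For sufficiently large $\beta\in\mathrm{Card}\cap\gamma$, both $U$ and $o(U)$ belong to $\mathrm{Hull}_\beta(N)$, so $o(U|\beta)<o(N|\beta)$ by fact (b). For sufficiently large $\beta$ it is also true that all terms of $p_\beta$ have height at most $o(U|\beta)$, and that $q_\beta$ is $p_\beta$ followed by $\mathcal A|\beta=N|\beta$. Thus $N|\beta$ is both the first term of $q_\beta$ of height greater than $o(U|\beta)$ and the last term of $q_\beta$. So the new link $(U,N)$ is coded, and the coding is exact. Old links remain coded. This gives Requirement C.

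If $\kappa\le\alpha(p)$ is inaccessible then $\mathrm{Hull}_\beta(\mathcal A)\cap\kappa=\beta$ for CUB many $\beta<\kappa$. No restraint is added at these $\beta$, so Requirement D holds.

Finally we show that $N$ predicts each $(S,T)\in\bar p_\gamma$. If there is such a link then $\gamma\in X$ by Lemma 2.1. Hence $\bar p_\gamma\in X$, and $\bar p_\gamma\subseteq X$ because it has size at most $\gamma$. Let $\eta=X\cap\gamma^+=\pi(\gamma^+)=\gamma^{+N}$. As $T\in X$ is a $\gamma^+$-model, elementarity gives $X\cap|T|=\mathrm{Hull}_\eta(T)$. So $\pi(T)=T|\eta$, and likewise $\pi(S)=S|\eta$. Applying $\pi$ to $x(\gamma^+,S)=T$ yields $x^N(\eta,S|\eta)=T|\eta$. $\dashv$

## Section Three. Distributivity

The following lemma does the work of both distributivity and the chain condition.

**Lemma 3.1.** *Suppose $\lambda\in\mathrm{Card}$, $p\in\mathcal P$, and $\langle D_i\mid i<\lambda\rangle$ is a definable sequence of dense subclasses of $\mathcal P$. Then there are $q\le p$ and $\langle d_i\mid i<\lambda\rangle$ such that each $d_i$ is a subset of $D_i$ of size at most $\lambda$ which is predense below $q$.*

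*Proof.* Fix the formula that defines the $D_i$ from a parameter, and suppose that the lemma fails for this formula. Take the $E$-least counterexample, consisting of $\lambda$, $p$ and the parameter. These three objects are then definable without parameters.

Fix a large $n\ge2$, specified below, and call a cardinal $\theta$ *correct* if $H_\theta\prec_{\Sigma_n}V$. The correct cardinals form a CUB class of limit cardinals. This class is $\Pi_n$, since correctness of a cardinal $\theta$ says that every true $\Sigma_n$ statement about elements of $H_\theta$ holds in $O_\theta$. Let $\langle\theta_j\mid j\le\lambda\rangle$ enumerate the first $\lambda+1$ correct cardinals.

We take $n$ so large that the definition of the counterexample is $\Sigma_n$, as are the formulas describing each step of the recursion below in terms of the earlier steps and the $\theta_j$. (These formulas do not mention $n$.) In particular the counterexample belongs to $H_{\theta_0}$.

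For an ordinal $j$, the *$j$-stem* of a condition $r$ is the pair
$$\bigl(\langle r_\gamma\mid\gamma\le j\rangle,\ \langle\bar r_\gamma\mid\gamma^+\le j\rangle\bigr).$$
We define a descending sequence $\langle p^j\mid j\le\lambda\rangle$ with $p^0=p$ and $\alpha(p^j)\le\theta_j$. The sets $d_i$ are initially empty.

*Successor stages.* Given $p^j$, proceed as follows.

1. If $E(j)=(i,\sigma)$ with $i<\lambda$, and some $r\le p^j$ in $D_i$ has $j$-stem $\sigma$, let $r^j$ be the $E$-least such $r$ and put $r^j$ into $d_i$. Otherwise let $r^j=p^j$. By correctness, $r^j\in H_{\theta_{j+1}}$.
2. Let $u^j$ agree with $p^j$ at cardinals $\le j$ and with $r^j$ at cardinals $>j$, padded so that $\alpha(u^j)=\max(\alpha(r^j),\theta_j)$. This is a condition extending $p^j$, because Requirement C at $\gamma$ depends only on a final segment of the coordinates up to $\gamma$.
3. Let $\mathcal A_j=\mathcal A(\theta_{j+1},u^j,\emptyset)$, and let $p^{j+1}$ be the extension of $u^j$ by $\mathcal A_j$ above $j$.

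*Limit stages.* Let $\delta\le\lambda$ be a limit ordinal. For each cardinal $\gamma\in[\delta,\theta_\delta]$ put
$$M^\delta_\gamma=\bigcup_{j<\delta}\mathrm{Hull}_\gamma(\mathcal A_j),$$
and let $K^\delta_\gamma$ be the model obtained by collapsing $\langle M^\delta_\gamma,\in,E,\emptyset\rangle$. In particular $K^\delta_{\theta_\delta}=O_{\theta_\delta}$. Set $\alpha(p^\delta)=\theta_\delta$ and $\bar p^\delta_\gamma=\bigcup_{j<\delta}\bar p^j_\gamma$. Let $p^\delta_\gamma$ be $\bigcup_{j<\delta}p^j_\gamma$, followed by the term $K^\delta_\gamma$ if $\gamma\ge\delta$. Undefined coordinates are ignored in these unions.

Note that coordinate $\gamma$ never changes after stage $\gamma$. We must show that $p^\delta$ is a condition, assuming this for earlier stages. In the next two sublemmas $\gamma\in[\delta,\theta_\delta]$ is a cardinal, $M=M^\delta_\gamma$ and $K=K^\delta_\gamma$.

**Sublemma 3.2.** *We have $\gamma\subseteq M\prec_{\Sigma_n}V$, and $p^j\in M$ for $j<\delta$. If $\beta\le\gamma$ is infinite and $j<\min(\delta,\beta)$, then each element of $\mathrm{Hull}_\beta(\mathcal A_j)$ is definable in $M$ from ordinals less than $\beta$. In particular $K$ is a $\gamma$-model.*

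*Proof.* Let $j<\delta$ and let $\theta>\theta_{j+1}$ be correct. The construction up to the choice of $\mathcal A_j$ is an element of $H_\theta$. Its defining clauses, including correctness, are absolute for $O_\theta$. Therefore:

$(**)$ $\mathcal A_j$, $p^j$ and $\langle\theta_i\mid i\le j\rangle$ are definable in $O_\theta$ from $j$.

As $j<\gamma$, these objects belong to $\mathrm{Hull}_\gamma(\mathcal A_k)$ whenever $j<k<\delta$. By fact (b), the hulls forming $M$ increase. Each is $\Sigma_n$-elementary in $V$, and hence so is $M$. Clearly $\gamma\subseteq M$.

Correctness is $\Pi_n$, so the correct cardinals in the sense of $M$ are precisely the $\theta_i$, $i<\delta$. Moreover $M$ contains each proper initial segment of their enumeration. So $\theta_{j+2}$, and with it $O_{\theta_{j+2}}$, is definable in $M$ from $j$. By $(**)$ the same is true of $\mathcal A_j$. The remaining assertions follow by relativizing definitions to $\mathcal A_j$. $\dashv$

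**Sublemma 3.3.** *If $\gamma<\theta_\delta$ then $K$ seals $\bigcup_{j<\delta}p^j_\gamma$.*

*Proof.* Let $\pi$ be the collapse map of $M$, and let $\beta$ range over the cardinals $\ge\gamma$ in $M$. The set $C$ of all $\pi(\beta)$ consists of the cardinals of $K$ that are at least $\gamma$. It is CUB in $o(K)$, and $\pi(\beta)'=\pi(\beta^+)$. Each $\beta$ belongs to $\mathrm{Dom}(p^j)$ for sufficiently large $j<\delta$. Put
$$g_{\pi(\beta)}=\bigcup_{j<\delta}\pi(p^j_\beta).$$
By Transfer this is a $\pi(\beta)$-string. Its terms belong to $K$ and have height less than $\pi(\beta^+)$. By Lemma 2.1, $\min C=\gamma$ and $g_\gamma=\bigcup_{j<\delta}p^j_\gamma$. We check the three clauses in the definition of a system. Note that $j<\beta$ for all $j<\delta$.

First let $\xi\in M\cap\beta^+$. Choose $j<\delta$ such that $\beta\le\theta_j$ and
$$\beta,\xi\in\mathrm{Hull}_\gamma(\mathcal A_j)\subseteq\mathrm{Hull}_\beta(\mathcal A_j).$$
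The last term of $p^{j+1}_\beta$ belongs to $M$ and has height greater than $\xi$. So the heights in $g_{\pi(\beta)}$ are cofinal in $\pi(\beta^+)$, and this string has limit length.

Next, any link of $g_{\pi(\beta^+)}$ has the form $\pi(\ell)$, where $\ell\in M$ is a link of some $p^i_{\beta^+}$. Choose $j\in[i,\delta)$ with $\beta,\ell\in\mathrm{Hull}_\gamma(\mathcal A_j)\subseteq\mathrm{Hull}_\beta(\mathcal A_j)$. Then $\ell\in\bar p^{j+1}_\beta$. So for $j<k<\delta$, all successor terms of $p^k_\beta$ beyond $p^{j+1}_\beta$ predict $\ell$. By Transfer, all successor terms of $g_{\pi(\beta)}$ beyond $\pi(p^{j+1}_\beta)$ predict $\pi(\ell)$. Thus $g_{\pi(\beta)}$ codes $g_{\pi(\beta^+)}$.

If $\pi(\beta)$ is a limit point of $C$ then $\beta$ is a limit cardinal. By Requirement C and Transfer, $\pi(p^j_\beta)$ is coded by $\pi(\langle p^j_\kappa\mid\kappa<\beta\rangle)$. From $\gamma$ on, the strings of $g\restriction\pi(\beta)$ end-extend those of this sequence. So $g\restriction\pi(\beta)$ codes each $\pi(p^j_\beta)$, and hence codes $g_{\pi(\beta)}$.

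Thus $g$ is a system. Its first terms are $\pi(O_\beta)=(e^K\restriction\pi(\beta),\emptyset)$, which gives (S1). We have already noted (S2). If (S3) failed at $\pi(\beta)$ then, since being a $\beta$-model is $\Delta_1$, $M$ would contain a $\beta$-model of height at least $\beta^+$. This is impossible, as a $\beta$-model has cardinality $\beta$. Finally, $K$ is a $\gamma$-model by Sublemma 3.2. $\dashv$

**Sublemma 3.4.** *$p^\delta$ is a condition extending each $p^j$, $j<\delta$.*

*Proof.* For a cardinal $\gamma<\delta$, $p^\delta$ agrees with $p^\gamma$ up to and including $\gamma$. So Requirements A, B and C need only be checked at $\gamma\ge\delta$. Requirement A follows from Sublemma 3.3 and the equation $p^\delta_{\theta_\delta}=\langle O_{\theta_\delta}\rangle$. Requirement B holds because $\delta\le\gamma$.

For Requirement C let $\gamma\in[\delta,\theta_\delta]$ be a limit cardinal. The link $(\emptyset,O_\gamma)$ is coded. Every other link of $p^\delta_\gamma$ is a link of some earlier $p^j_\gamma$, and remains coded. For exactness, let $\beta\in\mathrm{Card}\cap\gamma$ and $\varepsilon=\min(\delta,\beta)$. The last term of $p^\delta_\beta$ is $K^\varepsilon_\beta$. By Sublemma 3.2, every element of $M^\varepsilon_\beta$ is definable in $M^\delta_\gamma$ from ordinals less than $\beta$. Hence
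$$o(K^\varepsilon_\beta)\le o(K^\delta_\gamma|\beta),$$
as required.

If $\bar p^\delta_\gamma\ne\emptyset$ then $\bar p^j_\gamma\neq\emptyset$ for some $j<\min(\delta,\gamma)$. So Requirement D holds, as a diagonal union of nonstationary sets is nonstationary. Finally, $p^\delta\le p^j$ because no successor term is added at stage $\delta$. $\dashv$

This completes the construction. Let $q=p^\lambda$. Each $d_i$ is a subset of $D_i$ of size at most $\lambda$. To see that $d_i$ is predense below $q$, it suffices to show that any $r\le q$ in $D_i$ is compatible with an element of $d_i$.

Suppose first that $\lambda>\omega$. Let $\kappa=\max(\omega,\mathrm{card}(i))$, and let $\sigma$ be the $\kappa$-stem of $r$. Then $(i,\sigma)\in H_{\kappa^+}-H_\kappa$, so $(i,\sigma)=E(j)$ for some $j$ with $\kappa\le j<\kappa^+\le\lambda$. The $j$-stem of $r$ is $\sigma$, and $r\le p^j$. So $r^j$ belongs to $d_i$ and has the same $j$-stem as $r$. At cardinals above $j$, $r$ extends $r^j$, since $r\le u^j$. The only part of $r^j$ not yet accounted for is its restraint at $\kappa$. Replacing $\bar r_\kappa$ by $\bar r_\kappa\cup\bar r^j_\kappa$ therefore turns $r$ into a common extension of $r$ and $r^j$.

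If $\lambda=\omega$, let $\sigma=(\emptyset,\emptyset)$, which is the $j$-stem of every condition for finite $j$. Take $j<\omega$ with $E(j)=(i,\sigma)$. Then $r^j\in d_i$ and $r\le u^j\le r^j$.

So the conclusion of the lemma holds for the supposed counterexample, a contradiction. $\dashv$

## Section Four. Proof of Jensen's Theorem

Let $G$ be $\mathcal P$-generic over $\langle V,\in,E\rangle$. By Lemma 3.1, $\mathcal P$ is pretame, so (F2) applies. In particular Section One is available in $V[G]$.

Apply Lemma 3.1 to the classes of conditions deciding the values of a function from $\lambda\in\mathrm{Card}$ into the ordinals. It shows that the range of any such function in $V[G]$ is covered by a set in $V$ of $V$-cardinality at most $\lambda$. Therefore $\mathcal P$ preserves cofinalities and cardinals.

Let $G_\gamma=\bigcup\{p_\gamma\mid p\in G\}$. We claim that $\langle G_\gamma\mid\gamma\in\mathrm{Card}\rangle$ is a system. Given any $p$, pad it so that $\gamma^+\le\alpha(p)$, and extend it by some $\mathcal A(\theta,p,z)$ above $0$. Taking $z=(\gamma,\xi)$ with $\xi<\gamma^+$ adds a term of height greater than $\xi$ to $p_\gamma$. Taking $z=(\gamma,\ell)$ with $\ell$ a link of $p_{\gamma^+}$ puts $\ell$ into the restraint at $\gamma$. So by genericity the heights in $G_\gamma$ are cofinal in $\gamma^+$, and $G_\gamma$ codes $G_{\gamma^+}$. The limit coding follows from Requirement C. This proves the claim. No $G_\gamma$ has a seal, since a $\gamma$-model of height greater than $\gamma^+$ would collapse $\gamma^+$.

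The string $G_\omega$ has length $\omega_1$. Identify the theory of an $\omega$-model, with parameters less than $\omega$, with a subset of $\omega$, and put
$$b=\{\omega\cdot\xi+m\mid\xi<\omega_1,\ m\text{ belongs to the theory of }G_\omega(\xi)\}.$$
Then $G_\omega\in L[b]$. By Lemma 1.3(b), $\langle G_\gamma\mid\gamma\in\mathrm{Card}\rangle$ is definable in $L[b]$. Its first terms give $E$. So $V\subseteq L[b]$, and $V$, $E$ and $\mathcal P$ are definable in $L[b]$.

**Lemma 4.1.** *$V[G]=L[b]$, and this model satisfies ZFC.*

*Proof.* Let $G'$ consist of all $p\in\mathcal P$ such that for each $\gamma\in\mathrm{Dom}(p)$, $p_\gamma$ is an initial segment of $G_\gamma$ and each successor term of $G_\gamma$ beyond $p_\gamma$ predicts each link in $\bar p_\gamma$. Then $G\subseteq G'$, and $G'$ is definable in $L[b]$. By genericity, to prove $G=G'$ it suffices to show that any $p,q\in G'$ are compatible.

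Put $r(\gamma)=(p_\gamma\cup q_\gamma,\ \bar p_\gamma\cup\bar q_\gamma)$, ignoring undefined coordinates. Then $r$ is a common extension, provided that it satisfies Requirement C at limit cardinals $\gamma$ lying in both domains. This is clear if $p_\gamma=q_\gamma$. Otherwise, say $p_\gamma$ is the shorter string, with last term $S$. For sufficiently large $\beta<\gamma$, $q_\beta$ has a term of height greater than $o(S|\beta)$ and $p_\beta$ does not, so $r_\beta=q_\beta$. Thus $r$ inherits Requirement C at $\gamma$ from $q$.

So $G$ is definable in $L[b]$, and $V[G]=L[b]$. This model satisfies $ZF^-$ and Choice, and it has a proper class of cardinals. By Gödel's condensation argument, every subset of a cardinal $\kappa\ge\omega_1$ lies in $L_{\kappa^+}[b]$. So Power Set holds as well. $\dashv$

Finally, each $\xi<\omega_1$ is countable in $L[b\cap\xi]$. Otherwise the least counterexample $\xi$ is $\omega_1$ of $L[b\cap\xi]$. Then $\omega\cdot\xi=\xi$, so $G_\omega\restriction\xi\in L[b\cap\xi]$. By Lemma 1.3(a), its seal $G_\omega(\xi)$ also belongs to $L[b\cap\xi]$. But this is an $\omega$-model of height at least $\xi$, so $\xi$ is countable there, a contradiction.

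By (F3), a CCC forcing over $L[b]$ now produces a model of $ZFC+V=L[R]$ with $R\subseteq\omega$. The forcing required by the Theorem is the preparation (F1), followed by $\mathcal P$, followed by this CCC forcing. If $V\models GCH$, the first step adds no sets and the other two preserve cofinalities. This proves the Theorem. $\dashv$

**Remark.** The proof also codes any given class $A\subseteq ORD$ with $\langle V,A\rangle\models ZFC$. Carry out (F1) relative to $A$, and choose $E$ to list $(\xi,0)$ before $(\xi,1)$ exactly when $\xi\in A$. Then $A$, like $E$, is definable in $L[R]$.

## References

Beller-Jensen-Welch [82] *Coding the Universe*, London Mathematical Society Lecture Note Series 47, Cambridge University Press.

Friedman [94] A Simpler Proof of Jensen's Coding Theorem, Annals of Pure and Applied Logic 70, 1–16. arXiv:math/9211204.

Friedman [97] Coding without Fine Structure, Journal of Symbolic Logic 62. arXiv:math/9509208.

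Friedman [00] *Fine Structure and Class Forcing*, de Gruyter.

Holy-Krapf-Schlicht [18] Characterizations of Pretameness and the Ord-cc, Annals of Pure and Applied Logic 169. arXiv:1710.10825.

Jensen-Solovay [70] Some Applications of Almost Disjoint Sets, in *Mathematical Logic and Foundations of Set Theory*, North-Holland, 84–104.

Shelah-Stanley [95] A Combinatorial Forcing for Coding the Universe by a Real When There Are No Sharps, Journal of Symbolic Logic 60. arXiv:math/9311204.
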